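\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\cn{\mathbb{C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Strichartz estimates for measurable coefficients]{Local smoothing implies Strichartz estimates for 1-D Schr\"odinger equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $iu_t+(au_x)_x=0$ on the line, with a coefficient that is only measurable and bounded above and below. We prove that the uniform resolvent estimate, which is the stationary form of local smoothing, implies by itself all the global non-endpoint Strichartz estimates of the free equation. Earlier results also needed one derivative of $a$ in $L^1$. We characterize the resolvent estimate by an inequality for transfer matrices, which holds in particular when these matrices are bounded. As an application, Strichartz estimates hold almost surely in a fractional Brownian medium of any Hurst index above $1/2$. Finally, the resolvent estimate forces half a derivative in $L^2$, and no growth in the frequency can be allowed in the transfer matrix condition.
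\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the one-dimensional Schr\"odinger equation
\begin{equation}\label{sch}
\left\{
\begin{array}{ll}
iu_t(t,x)+\partial_x (a(x)\partial _xu)(t,x)=0,& (t,x)\in \rr^2,\\[6pt]
u(0,x)=u_0(x), & x\in \rr,
\end{array}
\right.
\end{equation}
with a measurable coefficient such that
\begin{equation}\label{cond.a}
0<m\leq a(x)\leq M, \quad x\in \rr.
\end{equation}
No regularity is assumed. Let $A=-\partial_xa\partial_x$ be the self-adjoint operator defined by the quadratic form on $H^1(\rr)$. Our only further hypothesis is the resolvent estimate
\begin{equation}\label{res}
\|(A-\zeta^2)^{-1}\|_{L^1(\rr)\to L^\infty(\rr)}\leq \frac K{|\zeta|},\qquad \im\zeta>0.
\end{equation}
After a Fourier transform in time, \eqref{res} becomes the local smoothing estimate for the inhomogeneous equation, see \cite[Section 1]{BP}. Our main result is the following.

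\begin{theorem}\label{main}
Let $a$ satisfy \eqref{cond.a} and \eqref{res}, and let $\frac2q+\frac1r=\frac12$ with $2\leq r<\infty$. Then the solution of \eqref{sch} satisfies
\begin{equation}\label{str}
\|u\|_{L^q(\rr,L^r(\rr))}\leq C(K,m,M,r)\|u_0\|_{L^2(\rr)}.
\end{equation}
\end{theorem}

The hypothesis can be read off from the stationary equation $-(aw')'=k^2w$ at real frequencies. For $k\neq0$ let $\mathcal T(k;y,z)$ be the transfer matrix, which sends the value of $(kw,aw')$ at $y$ to its value at $z$.

\begin{theorem}\label{criterion}
Let $a$ satisfy \eqref{cond.a}. Then \eqref{res} holds for some $K$ if and only if there is $K'$ such that
\begin{equation}\label{mult}
\|\mathcal T(k;y,x)\|\,\|\mathcal T(k;x,z)\|\leq K'\|\mathcal T(k;y,z)\|,\qquad k\in\rr\setminus\{0\},\ \ y\leq x\leq z.
\end{equation}
Each of $K$, $K'$ is controlled by the other and by $m,M$. In particular, \eqref{str} holds whenever the transfer matrices are uniformly bounded.
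\end{theorem}

These theorems apply to coefficients that are very far from having bounded variation. In the next one the medium is described in terms of the travel time $y$.

\begin{theorem}\label{random}
Let $X$ be a fractional Brownian motion on $[0,1]$ of Hurst index $\alpha\in(1/2,1)$, extended continuously to $\rr$ by constants. Define $a$ by $a\big(\int_0^ye^{X}\big)=e^{2X(y)}$. Almost surely, the transfer matrices are uniformly bounded and \eqref{str} holds.
\end{theorem}

The last statement shows that the exponent $1/2$ is the limit of validity of \eqref{res}, and that the constant in \eqref{mult} cannot be replaced by an unbounded function of $k$.

\begin{theorem}\label{sharp}
{\rm(i)} If $a$ satisfies \eqref{cond.a} and \eqref{res}, then
$$\int_\rr|a(x+\eps)-a(x)|^2dx\leq C(K,m,M)\,\eps,\qquad \eps>0.$$

{\rm(ii)} Let $\Omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a coefficient with values in $\{1,4\}$ such that $\|\mathcal T(k;y,z)\|\leq C\,\Omega(|k|)$ for all $k,y,z$, and \eqref{str} fails for every $r>2$.
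\end{theorem}

Let us compare with earlier work. Banica \cite{Ba} proved the $L^1$--$L^\infty$ dispersion estimate, and hence \eqref{str}, for step functions with finitely many jumps. Beli, Ignat and Zuazua \cite{BIZ} extended it to $BV$ coefficients with ${\rm Var}(\log a)<2\pi$. Under the same condition they showed that $v(t)=\cos(t\sqrt A)v_0$ satisfies $\sup_x\int|v(t,x)|dt\leq C\|v_0\|_{L^1}$. This wave estimate implies \eqref{res}, because $\zeta(A-\zeta^2)^{-1}v_0=i\int_0^\infty e^{i\zeta t}v(t)dt$. By Theorem \ref{main} it therefore implies \eqref{str} for every measurable coefficient satisfying \eqref{cond.a}.

The closest result is due to Burq and Planchon \cite{BP}, who proved \eqref{res} and then \eqref{str} for all $BV$ coefficients. They point out that their passage from smoothing to Strichartz estimates only needs $a\in \dot B^1_{1,\infty}$. This is the integral Zygmund class, for which uniform energy estimates are also available \cite{Ta}, see also \cite{FZ}. To our knowledge, one derivative in $L^1$ has remained the weakest regularity under which \eqref{str} was known; see \cite{FS} for later developments. Counterexamples below this regularity were given in \cite{CZ,BP}, and Theorem \ref{sharp}(ii) is a variant of them.

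It is a familiar principle that local smoothing yields Strichartz estimates, see \cite{ST,RS,BP,BM}. In those works the equation is compared with a regular one, and smoothing is used to absorb the error. Under \eqref{cond.a} alone there is no regular equation to compare with, and we proceed differently. We show that \eqref{res} is rigid: waves with frequencies in an interval $I$ meet at most one strong reflector, which has length $O(1/|I|)$, and all their other reflections are square summable. Away from that reflector the solution is then close enough to a sum of two free waves for bilinear estimates to apply.

Several tools come from elsewhere. The monotone flux and the nonlinear Plancherel inequality of Section \ref{sec.square} belong to Szeg\H o theory, see \cite{TT}. Bessonov and Denisov \cite{BD} relate them to wave propagation on strings and to the mean oscillation of the coefficient, and Theorem \ref{sharp}(i) is in that spirit. Lemma \ref{square} is a nonlinear analogue of Rubio de Francia's inequality \cite{RdF}, proved by a real variable argument of the type in \cite{Sh}. We also use the Whitney decomposition of \cite{TVV} and the decomposition of paths of finite $2$-variation of \cite{KT}.

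As in \cite{BP}, the endpoint $(q,r)=(4,\infty)$ is not covered. We do not claim that \eqref{res} is necessary for \eqref{str}.

Section \ref{prelim} sets up the transfer matrices and states two key lemmas. The four theorems are deduced in Section \ref{proofs}, and the lemmas are proved in Section \ref{lemmas}.

\section{Transfer matrices and resolvent estimates in a layered medium}\label{prelim}

We may assume $m\leq1\leq M$. The constants $c,C$ and those implicit in $\lesssim,\simeq$ depend only on $m$, $M$, $K$ or $K'$, and on Lebesgue exponents. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm. The mean of $f$ over $I$ is $\av fI$. We write $\eta=\im\zeta$, we denote by $P_\zeta(k)=\pi^{-1}\eta\,|k-\zeta|^{-2}$ the Poisson kernel, and we put $p_\eps=P_{i\eps}$. A \emph{slab} is an interval in the space variable.

The travel time $\int_0^xa^{-1/2}$ is a bi-Lipschitz change of variable, and from now on $x$ denotes this new variable. Then $A=-\rho^{-1}\partial_x\rho\,\partial_x$ on $L^2(\rho\,dx)$, with $\rho=\sqrt a$. If $-(\rho w')'=\zeta^2\rho w$, the column vector $Z=2^{-1/2}(w-i\rho w'/\zeta,\ w+i\rho w'/\zeta)$ solves
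\begin{equation}\label{system}
Z'=i\zeta\sigma HZ,\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
H=\frac12\begin{pmatrix}\rho+\rho^{-1}&\rho-\rho^{-1}\\ \rho-\rho^{-1}&\rho+\rho^{-1}\end{pmatrix}.
\end{equation}
Note that $\det H=1$, $Z^*HZ\simeq|Z|^2$ and $H\pm\sigma\geq0$.

For $S=[y,z]$ let $T(\zeta;S)=T(\zeta;y,z)$ be the matrix sending $Z(y)$ to $Z(z)$. It is entire in $\zeta$ and has determinant one. For real $k\ne0$ it belongs to $SU(1,1)$, and it is conjugate to $\mathcal T$ by a fixed unitary matrix. System \eqref{system} has two symmetries, both of which exchange the components of $Z$. One conjugates $Z$ and $\zeta$. The other reflects $x$ and the medium, and leaves the entry $T_{22}$ unchanged.

The flux $\Phi(Z)=|Z_1|^2-|Z_2|^2$ of a solution satisfies
\begin{equation}\label{flux}
\Phi(Z)'=-2\eta\, Z^*HZ.
\end{equation}
Hence for $\eta\geq0$ both functions $e^{\pm2\eta x}\Phi(Z)$ are nonincreasing. Applying this to the solutions with $Z(y)=(0,1)$ and with $Z(z)=(1,0)$, we get
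\begin{equation}\label{contract}
|T_{22}|^2-|T_{12}|^2\geq e^{2\eta|S|},\qquad |T_{22}|^2-|T_{21}|^2\geq e^{2\eta|S|},
\end{equation}
with equality when $\eta=0$. As $\det T=1$, it follows that $|T_{22}|\leq|T|\leq2|T_{22}|$. We define the \emph{opacity} of $S$ by
$$h(\zeta;S)=h(\zeta;y,z)=\log|T_{22}(\zeta;S)|-\eta|S|,\qquad \eta\geq0.$$
For real $k$, $e^{-2h(k;S)}$ is the fraction of the energy transmitted by $S$.

The function $h(\cdot\,;S)$ is nonnegative, harmonic and continuous up to the real axis. By the Krein--de Branges formula \cite[Ch.~4]{Re}, $T(\cdot\,;S)$ has exponential type $\int_S\sqrt{\det H}=|S|$. So $h(i\eta;S)=o(\eta)$ as $\eta\to\infty$, and the Herglotz representation reads
\begin{equation}\label{poisson}
h(\zeta;S)=\int_\rr h(k;S)P_\zeta(k)\,dk.
\end{equation}
Since $T(y,z)=T(x,z)T(y,x)$, formula \eqref{poisson} shows that \eqref{mult} is equivalent to
\begin{equation}\label{add}
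|h(\zeta;y,z)-h(\zeta;y,x)-h(\zeta;x,z)|\leq C,\qquad \eta\geq0,\ \ y\leq x\leq z.
\end{equation}

We call the medium a \emph{finite stack} if \eqref{add} holds and $\rho=1$ outside some interval $[-n,n]$. No constant will depend on $n$. In a finite stack $h(\zeta;S)=h(\zeta;S\cap[-n,n])$, which defines $h$ for unbounded slabs too. Let $\psi_\pm(\zeta,\cdot)$ be the solutions of \eqref{system} with $\psi_+=(e^{i\zeta x},0)$ for $x\geq n$ and $\psi_-=(0,e^{-i\zeta x})$ for $x\leq-n$, and let $W=\det(\psi_+,\psi_-)$. For $z\geq\max(x,n)$ we have $\psi_+(x)=e^{i\zeta z}(T_{22},-T_{21})(\zeta;x,z)$, and a similar formula holds for $\psi_-$. Thus
\begin{equation}\label{jost}
|\psi_+(\zeta,x)|\simeq e^{h(\zeta;x,\infty)-\eta x},\qquad
|\psi_-(\zeta,x)|\simeq e^{h(\zeta;-\infty,x)+\eta x},\qquad |W|=e^{h(\zeta;\rr)}.
\end{equation}

The operator $D=-iH^{-1}\sigma\partial_x$ is self-adjoint on $L^2(H\,dx)$, and $D^2(w,w)=(Aw,Aw)$. By \eqref{add} and \eqref{jost}, the kernel $G$ of $(D-\zeta)^{-1}$ with respect to $H\,dx$ satisfies
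\begin{equation}\label{green}
|G(\zeta;y,z)|=|G(\zeta;z,y)|=\frac{|\psi_-(\zeta,y)|\,|\psi_+(\zeta,z)|}{|W|}\lesssim e^{-\eta(z-y)},\qquad y<z.
\end{equation}
The scattering states are the columns of $\Psi(k,x)=W^{-1}(\psi_+,\psi_-)$, $k\in\rr$, and \eqref{jost} gives $|\Psi|\lesssim1$. In the usual scattering expansion, the map $g\mapsto(2\pi)^{-1/2}\int\Psi(k,\cdot)g(k)dk$ is unitary from $L^2(\rr,\cn^2)$ onto $L^2(H\,dx)$ and diagonalizes $D$. Therefore the solution of \eqref{sch} has the form
\begin{equation}\label{spectral}
u(t,x)=\int_\rr e^{-itk^2}\,(1,1)\,\Psi(k,x)g(k)\,dk,\qquad \|g\|_{L^2}\simeq\|u_0\|_{L^2}.
\end{equation}

For a bounded interval $I$ of frequencies with centre $k_I$ we put $\zeta_I=k_I+i|I|$. The two key lemmas are the following.

\begin{lemma}\label{mirror}
In a finite stack, for every $I$ there is an open slab $J_I$ with $|J_I|\leq C/|I|$ such that $h(\zeta_I;S)\leq C$ for every slab $S$ disjoint from $J_I$.
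\end{lemma}

\begin{lemma}\label{square}
In a finite stack, for every $I$ there is a continuous map $U_I:\rr\setminus J_I\to SU(1,1)$ with $|U_I|\leq C$ and the following property. Let
$$N_I(k,x)=e^{-ikx\sigma}U_I(x)^{-1}\Psi(k,x).$$
Then for every $\nu<\infty$ and every finite family of non-overlapping slabs $[y_j,z_j]\subset\rr\setminus J_I$,
\begin{equation}\label{sq}
\frac1{|I|}\int_I\Big(\sum_j|N_I(k,z_j)-N_I(k,y_j)|^2\Big)^\nu dk\leq C_\nu.
\end{equation}
\end{lemma}

In the free case one can take $N_I$ constant. In general, \eqref{sq} says that the scattering states are plane waves whose amplitudes have finite $2$-variation in $x$, up to a bounded factor that does not depend on $k\in I$. That factor can be very rough, but it disappears when we take absolute values. It changes with $I$, and this is why we argue with bilinear estimates, one pair of intervals at a time.

\section{Proofs of the main theorems}\label{proofs}

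We begin with a reduction. Suppose \eqref{add} holds, and let $\rho_n$ equal $\rho$ on $[-n,n]$ and $1$ elsewhere. This is a finite stack with the same constant in \eqref{add}. In the original variable the corresponding coefficients $a_n$ satisfy \eqref{cond.a} and converge pointwise to $a$. Hence $A_n\to A$ strongly as operators from $H^1$ to $H^{-1}$. The resolvent identity then shows that the resolvents converge strongly on $L^2$, and so does $e^{-itA_n}$ for each $t$. By Fatou's lemma, it suffices to derive \eqref{res}, \eqref{str} and Theorem \ref{sharp}(i) from \eqref{add} for finite stacks.

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\eta>0$, and let $w_\pm$ be the solutions of $-(\rho w')'=\zeta^2\rho w$ that are square integrable at $\pm\infty$. Let $\psi_\pm$ be the associated solutions of \eqref{system} and $W$ their determinant. For $y\leq z$, the kernel of $(A-\zeta^2)^{-1}$ has modulus $|w_-(y)w_+(z)|/|\zeta W|$. So \eqref{green} gives \eqref{res} in a finite stack. This proves that \eqref{mult} implies \eqref{res}.

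Conversely, assume \eqref{res}, that is, $|w_-(y)w_+(z)|\leq K|W|$ for $y\leq z$. On a slab of length $\eps/|\zeta|$ with endpoint $x$, $\eps\leq 1$, any solution satisfies $Z=Z(x)+O(\eps|Z(x)|)$. The increment of $w$ across this slab is therefore at least $c\eps|(\rho w'/\zeta)(x)|-C\eps^2|Z(x)|$ in modulus. Fixing $\eps$ small, we see that $|Z(x)|\lesssim\sup|w|$, the supremum being taken over the slab. We use this to the left of $y$ and to the right of $z$, and obtain
$$|\psi_-(y)|\,|\psi_+(z)|\lesssim|W|,\qquad y\leq z.$$

In particular $|\psi_-(x)||\psi_+(x)|\simeq|W|$, so the unit vectors $\psi_\pm(x)/|\psi_\pm(x)|$ form a uniformly well conditioned basis. The matrix $T(\zeta;y,z)$ is diagonal in these bases, with entries $|\psi_\pm(z)|/|\psi_\pm(y)|$. The entry with the plus sign is $\lesssim1$, and the other is its reciprocal. Hence
$$|T(\zeta;y,z)|\simeq|\psi_-(z)|/|\psi_-(y)|.$$
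The right side is multiplicative with respect to adjacent slabs. Letting $\eta\to0$ we get \eqref{mult}.

The last assertion follows from Theorem \ref{main}, since $\|\mathcal T\|\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{criterion} and the reduction above, we may work in a finite stack. By conservation of the $L^2$-norm and interpolation, we may assume $6\leq r<\infty$. Put $p=q/2$. Then
$$2<p\leq \frac r2,\qquad \frac2r=1-\frac2p.$$
Fix $s$ with $p'<s<2$. Positive and negative frequencies are treated in the same way. So we estimate \eqref{spectral} for a bounded $g$ with compact support in $(0,\infty)$.

For a dyadic interval $I\subset[0,\infty)$ let $u_I$ be the part of \eqref{spectral} with $k\in I$, and set
$$\beta_I=|I|^{\frac12-\frac1s}\|g\|_{L^s(I)}.$$
Write $I\sim I'$ if the two intervals have the same length $\delta$ and have disjoint closures, while the closures of their parents meet. Their distance is then $\delta$ or $2\delta$. We first prove
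\begin{equation}\label{bil}
\|u_Iu_{I'}\|_{L^p_tL^{r/2}_x}\lesssim\beta_I\beta_{I'},\qquad I\sim I'.
\end{equation}

\medskip
\textbf{Step 1. Free waves.} Let $v=\int_Ie^{\pm ikx-itk^2}f(k)dk$ and $\tilde v=\int_{I'}e^{\pm ilx-itl^2}\tilde f(l)dl$, with independent signs. The map $(k,l)\mapsto(\pm k\pm l,k^2+l^2)$ is injective on $I\times I'$, and its Jacobian is at least $2\delta$ in modulus. The Hausdorff--Young inequality gives $\|v\tilde v\|_{L^p_{t,x}}\lesssim\delta^{-1/p}\|f\|_{L^{p'}}\|\tilde f\|_{L^{p'}}$. The spectrum of $v\tilde v$ in $x$ lies in an interval of length $2\delta$. By Bernstein's inequality,
\begin{equation}\label{free}
\|v\tilde v\|_{L^p_tL^{r/2}_x}\lesssim\delta^{-2/r}\|f\|_{L^{p'}}\|\tilde f\|_{L^{p'}}.
\end{equation}

\medskip
\textbf{Step 2. Points outside $J=J_I\cup J_{I'}$.} For $x\notin J_I$ we have $\Psi=U_Ie^{ikx\sigma}N_I$. Therefore
$$|u_I(t,x)|\lesssim\sum_\pm\Big|\int_Ie^{\pm ikx-itk^2}f^\pm_x(k)\,dk\Big|,\qquad (f^+_x,f^-_x)=N_I(\cdot,x)g.$$
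Let $f_x$ be either component. It depends continuously on $x$, with values in $L^{p'}(I)$. Since $p'<2$, the inequalities of Minkowski and H\"older together with \eqref{sq} give
$$\Big(\sum_j\|f_{z_j}-f_{y_j}\|_{L^{p'}}^2\Big)^{1/2}
\leq\Big\|\,|g|\Big(\sum_j|N_I(\cdot,z_j)-N_I(\cdot,y_j)|^2\Big)^{1/2}\Big\|_{L^{p'}(I)}\leq V_I,$$
where
$$V_I=C\delta^{\frac1{p'}-\frac1s}\|g\|_{L^s(I)}=C\delta^{1/r}\beta_I.$$
Since $N_I$ is bounded, also $\|f_x\|_{L^{p'}}\leq V_I$.

On each half-line of $\rr\setminus J_I$, start from the finite endpoint and approximate $f_x$ by a step function, making a new step each time $f_x$ has moved by $2^{-j}V_I$. This happens at most $4^j$ times. Taking differences of consecutive approximations, we obtain a uniformly convergent series $f_x=\sum_{j\geq0}f_{j,x}$. Here $f_{j,x}$ is a step function of $x$ with $O(4^j)$ steps, and $\|f_{j,x}\|_{L^{p'}}\lesssim2^{-j}V_I$. We do the same for $I'$.

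For a pair of indices $(j,j')$, the set $\rr\setminus J$ splits into $O(4^j+4^{j'})$ slabs on which both step functions are constant. On each of these slabs \eqref{free} applies. As $r/2\geq p$, the $p$-th power of the $L^p_tL^{r/2}_x$ norm is subadditive over disjoint slabs. Since $p>2$, we conclude that
$$\|u_Iu_{I'}\|_{L^p_tL^{r/2}_x(\rr\setminus J)}\lesssim\delta^{-2/r}V_IV_{I'}\sum_{j,j'\geq0}(4^j+4^{j'})^{1/p}2^{-j-j'}\lesssim\beta_I\beta_{I'}.$$

\medskip
\textbf{Step 3. Points in $J$.} We have
$$\Psi(k,x)=(k-\zeta_I)\int_\rr G(\zeta_I;x,y)H(y)\Psi(k,y)\,dy.$$
Indeed, the difference of the two sides is a bounded solution of $DZ=\zeta_IZ$, and so it vanishes. By \eqref{green},
$$\sup_{x\in J}|u_I(t,x)|\lesssim\delta\int_\rr e^{-\delta\dist(y,J)}\Big|\int_Ie^{-itk^2}\,\frac{k-\zeta_I}\delta\,\Psi(k,y)g(k)\,dk\Big|\,dy.$$
The set $J$ consists of two slabs of length $O(1/\delta)$, so the weight $\delta e^{-\delta\dist(y,J)}$ has bounded integral. We apply the Hausdorff--Young inequality in $t$, with $k^2$ as the dual variable, and then H\"older's inequality:
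$$\Big\|\sup_{x\in J}|u_I|\Big\|_{L^q_t}\lesssim\|k^{-1/q}g\|_{L^{q'}(I)}\lesssim\delta^{1-\frac1p-\frac1s}\|g\|_{L^s(I)}=\delta^{1/r}\beta_I.$$
The singularity at $k=0$ is harmless because $s>p'$. The same bound holds for $I'$. Since $|J|^{2/r}\lesssim\delta^{-2/r}$, this completes the proof of \eqref{bil}.

\medskip
\textbf{Step 4. Summation.} Up to a null set, the squares $I\times I'$ with $I\sim I'$ partition $(0,\infty)^2$. Hence $u^2=\sum_{I\sim I'}u_Iu_{I'}$.

Fix $\delta$. If $I=[j\delta,(j+1)\delta)$, the spectrum in $t$ of $u_Iu_{I'}$ lies in $-\delta^2[2(j-3)_+^2,\,2(j+4)^2]$. The doubles of these intervals have bounded overlap. Let $\Pi_j$ be smooth Fourier multipliers in $t$, equal to $1$ on these intervals and supported in their doubles. The map $(F_j)\mapsto\sum_j\Pi_jF_j$ is bounded from $\ell^2(L^2_{t,x})$ to $L^2_{t,x}$, and from $\ell^1(Y)$ to $Y$ for every mixed Lebesgue space $Y$. Since $1<p,r/2<\infty$, interpolation shows that it is bounded from $\ell^\kappa(L^p_tL^{r/2}_x)$ to $L^p_tL^{r/2}_x$ for some $\kappa>1$. With \eqref{bil} we obtain
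$$\|u\|^2_{L^q_tL^r_x}\lesssim\sum_{\delta\in2^{\mathbb Z}}\Big(\sum_{|I|=\delta}\beta_I^{2\kappa}\Big)^{1/\kappa}.$$

For any splitting $g=g_0+g_1$, H\"older's inequality gives
$$\Big(\sum_{|I|=\delta}\beta_I^{2\kappa}\Big)^{\frac1{2\kappa}}\leq\delta^{\frac12-\frac1s}\Big(\|g_0\|_{L^s}+\delta^{\frac1s-\frac1{2\kappa}}\|g_1\|_{L^{2\kappa}}\Big).$$
Take the infimum over all splittings, square, and sum over $\delta$. The result is equivalent to the square of the norm of $g$ in the real interpolation space $(L^s,L^{2\kappa})_{\vartheta,2}$, where $\frac{1-\vartheta}s+\frac\vartheta{2\kappa}=\frac12$. This space is $L^2$, and \eqref{str} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Here $\rho=e^X$. The functions $V_\pm=e^{\mp ikx}\rho^{1/2}(w\mp iw'/k)$ solve the linear Young system
$$dV_+=\tfrac12V_-\,d\overline{X_k},\qquad dV_-=\tfrac12V_+\,dX_k,\qquad X_k(x)=\int_0^xe^{2iky}dX(y).$$
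For $\gamma>1/2$, the flow of such a system is bounded in terms of $\|X_k\|_{C^\gamma[0,1]}$, see \cite{FV}. So it suffices to bound this norm uniformly in $k$, almost surely.

Let $[y,z]\subset[0,1]$, $\ell=z-y$ and $f(x)=e^{2ikx}\mathbf 1_{[y,z]}(x)$. Then
$$\mathbb E|X_k(z)-X_k(y)|^2=c_\alpha\int_\rr|\hat f(\xi)|^2|\xi|^{1-2\alpha}d\xi\lesssim\min(\ell^{2\alpha},\ \ell|k|^{1-2\alpha}).$$
The first bound holds because the covariance kernel of $dX$ is positive. It implies the second one when $\ell|k|\leq1$. When $\ell|k|>1$, use $|\hat f(\xi)|\lesssim1/|k|$ for $|\xi|\leq|k|$ and Plancherel's theorem for $|\xi|>|k|$.

Choose $1/2<\gamma<\gamma'<\alpha$. The variance above is $\lesssim\ell^{2\gamma'}|k|^{-2(\alpha-\gamma')}$. As $X_k$ is Gaussian, Kolmogorov's criterion gives $\mathbb E\|X_k\|^\nu_{C^\gamma}\lesssim|k|^{-\nu(\alpha-\gamma')}$ for all large $\nu$. Summing over the nonzero integers, we see that $\sup_{k\in\mathbb Z}\|X_k\|_{C^\gamma}<\infty$ almost surely. The bound extends to real $k$, because $dX_k=e^{2i(k-\lfloor k\rfloor)x}dX_{\lfloor k\rfloor}$.
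\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) We work in a finite stack. Let $\eta=1/\eps$ and $I=[-\eta/2,\eta/2]$, so that $\zeta_I=i\eta$. Gronwall's inequality gives $h(i\eta;J_I)\leq C$. By Lemma \ref{mirror} and \eqref{add}, $h(i\eta;S)\leq C$ for all slabs $S$.

The solution $\psi_+(i\eta,\cdot)=(Z_1,Z_2)$ is real. The function $\phi=e^{2\eta x}\Phi(\psi_+)$ is nonincreasing and equals $1$ for $x\geq n$. By \eqref{jost}, $1\leq\phi\leq e^{2\eta x}|\psi_+|^2\leq C$. Hence $\mu=(Z_1-Z_2)/(Z_1+Z_2)\simeq1$. From \eqref{system} and \eqref{flux} we compute
$$-(\log\phi)'=\eta\,\frac{(\rho-\mu)^2}{\rho\mu},\qquad \mu'=\eta\,\frac{\mu^2-\rho^2}\rho.$$
So $\|\rho-\mu\|_{L^2}^2\lesssim\eps$ and $\|\mu'\|_{L^2}^2\lesssim1/\eps$. Both bounds survive the return to the original variable, and together they give the claim.

(ii) Let $\rho_*$ be even, $\pi$-periodic on $(0,\infty)$, equal to $1$ on $(0,\pi/2)$ and to $2$ on $(\pi/2,\pi)$. The even solution of $-(\rho_*w')'=\rho_*w$ satisfies $w(x+\pi)=-w(x)/2$ for $x\geq0$. Given $\lambda_1\geq8$ and $\lambda_{j+1}\geq4\lambda_j$, put $\rho(x)=\rho_*(\lambda_j(x-j))$ on the block $|x-j|\leq\pi j/\lambda_j$, $j\geq1$. Put $\rho=1$ elsewhere.

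Block $j$ has $O(j)$ jumps and length $2\pi j/\lambda_j$. So the transfer matrix of any part of it has operator norm at most $\exp(Cj\min(1,|k|/\lambda_j))$. Between the blocks the transfer matrices are unitary. Thus $\log\|\mathcal T(k;y,z)\|\leq Cj^2$ for $|k|\leq\lambda_j$. This gives the required bound if $\lambda_j$ grows fast enough.

Now rescale $w$ to block $j$, cut it off smoothly inside the two outermost layers, and normalize it in $L^2$. The resulting function $f_j$ satisfies $\|(A-\lambda_j^2)f_j\|_{L^2}\lesssim2^{-j}\lambda_j^2$. A fixed fraction of its mass lies in $|x-j|\leq1/\lambda_j$. By Duhamel's formula, the same is true of $e^{-itA}f_j$ for $|t|\leq c2^j\lambda_j^{-2}$. For these times $\|e^{-itA}f_j\|_{L^r}\gtrsim\lambda_j^{2/q}$. Hence $\|e^{-itA}f_j\|_{L^q_tL^r_x}\gtrsim2^{j/q}\to\infty$.
\end{proof}

\section{Proofs of the two key lemmas}\label{lemmas}

In this section the medium is a finite stack. The dyadic subintervals of an interval are those obtained from it by repeated bisection.

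\subsection{Properties of the opacity}

\begin{lemma}\label{basic}
There is $C_0\geq1$ such that \eqref{add} holds with constant $C_0$ and
\begin{gather}
h(\zeta;S')\leq h(\zeta;S)+2C_0\qquad\text{if }S'\subset S,\label{mono}\\
|h(\zeta;S)-h(\zeta';S)|\leq C_0|S|\,|\zeta-\zeta'|,\label{lip}\\
e^{-2h(\zeta;x,x+1/\eta)}\leq C_0\int_\rr\big(e^{-2h(k;-\infty,x)}+e^{-2h(k;x,\infty)}\big)P_\zeta(k)\,dk,\qquad\eta>0.\label{dos}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{mono} follows from \eqref{add} and $h\geq0$. Next,
$$\partial_\zeta T(y,z)=i\int_y^zT(x,z)\sigma H(x)T(y,x)\,dx.$$
By \eqref{add} this is $O((z-y)|T_{22}(y,z)|)$, which gives \eqref{lip}.

For \eqref{dos}, take $y=\min(x,-n)$ and $z=\max(x,n)$. We have
$$T_{22}(y,z)=T_{22}(y,x)\,T_{22}(x,z)\,(1+\omega),\qquad\omega=\frac{T_{12}(y,x)}{T_{22}(y,x)}\cdot\frac{T_{21}(x,z)}{T_{22}(x,z)}.$$
Both factors of $\omega$ have modulus less than $1$ by \eqref{contract}, and $|1+\omega|\simeq1$ by \eqref{add}. So $\re\frac{1-\omega}{1+\omega}$ is a bounded harmonic function comparable to $1-|\omega|^2$. It follows that
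$$1-|\omega(\zeta)|^2\lesssim\int_\rr(1-|\omega(k)|^2)P_\zeta(k)\,dk.$$
On the real axis $|\omega|^2=(1-e^{-2h(k;y,x)})(1-e^{-2h(k;x,z)})$. Hence the last integral is at most the one in \eqref{dos}. At the point $\zeta$, by \eqref{flux},
$$1-|\omega|^2\geq1-\Big|\frac{T_{21}(x,z)}{T_{22}(x,z)}\Big|^2\geq\frac{\Phi(\psi_+(x))}{|\psi_+(x)|^2}\gtrsim\eta\int_x^{x+1/\eta}\frac{|\psi_+(x')|^2}{|\psi_+(x)|^2}\,dx'.$$
By \eqref{jost} and \eqref{add}, the right side is $\gtrsim e^{-2h(\zeta;x,x+1/\eta)}$.
\end{proof}

\subsection{Opaque rectangles}

Fix $\Lambda>0$ and $\theta\in(0,1)$ such that
$$C_0(2e^{-2\Lambda}+2\theta)\leq e^{-2(2C_0+1)}.$$
We call a bounded rectangle $J\times I$ \emph{opaque} if
$$h(k;-\infty,x)\geq\Lambda\quad\text{and}\quad h(k;x,\infty)\geq\Lambda\qquad\text{for all }x\in J,\ k\in I.$$
A large opaque rectangle behaves like a spectral gap. For periodic media the resolvent blows up at the edges of a gap, and the next lemma is a quantitative substitute for this fact.

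\begin{lemma}\label{nogap}
There is a constant $L$ such that every opaque rectangle satisfies $|J||I|\leq L$.
\end{lemma}

\begin{proof}
Let $J\times I$ be opaque. Take $k$ in the interior of $I$, and put $d=\dist(k,\partial I)$ and $\eta=\theta d$. The measure $P_{k+i\eta}$ gives mass at most $2\theta/\pi$ to the complement of $I$. So \eqref{dos} gives $h(k+i\eta;x,x+1/\eta)\geq2C_0+1$ for $x\in J$. By \eqref{lip}, $h(k;x,x+1/\eta)\geq C_0+1$. Cut a slab $S\subset J$ into $\lfloor\eta|S|\rfloor$ such pieces and a remainder. By \eqref{add},
\begin{equation}\label{linear}
h(k;S)\geq\theta|S|\dist(k,\partial I)-1,\qquad S\subset J,\ \ k\in I.
\end{equation}

We now show that the opaque region spreads in frequency. Define $\beta\in(0,1/2)$ by $\frac\theta\pi\log\frac1{2\beta}=2C_0+1$. Let $b$ be an endpoint of $I$, and now put $\eta=\beta|I|$. From \eqref{poisson}, \eqref{linear} and $h\geq0$ we get, for $S\subset J$,
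$$h(b+i\eta;S)\geq\frac{\theta|S|}\pi\int_0^{|I|/2}\frac{\eta\,\xi}{\xi^2+\eta^2}\,d\xi-1\geq(2C_0+1)\eta|S|-1.$$
By \eqref{lip}, $h(k;S)\geq\eta|S|-1$ for all real $k$ with $|k-b|\leq\eta$.

Take $|S|=(\Lambda+2C_0+1)/(\beta|I|)$ and use \eqref{mono}. We find that the rectangle stays opaque if $I$ is dilated about its centre by the factor $1+2\beta$, and $J$ is shortened by $(\Lambda+2C_0+1)/(\beta|I|)$ at each end.

We iterate this step. The lengths removed from $J$ form a geometric series with sum $L/|I|$, for a constant $L$. If $|J||I|>L$, a slab $J_\infty$ of positive length remains, and $J_\infty\times I'$ is opaque for every bounded interval $I'$. Then \eqref{linear} gives $h(k;J_\infty)=\infty$, which is absurd.
\end{proof}

\subsection{Mirrors, and the proof of Lemma \ref{mirror}}

Given $\Lambda'>0$, we call a slab $S$ an \emph{$(I,\Lambda')$-mirror} if $|S|\leq1/|I|$ and $h(k;S)\geq\Lambda'+3C_0$ for some $k\in I$. By \eqref{lip} and \eqref{mono}, every slab containing such a mirror has opacity at least $\Lambda'$ at all $k\in I$. On the other hand, by \eqref{add},
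\begin{equation}\label{nomirror}
h(k;S)\leq(\Lambda'+4C_0)(1+|S||I|),\quad k\in I,\qquad\text{if $S$ contains no $(I,\Lambda')$-mirror.}
\end{equation}
Fix $\Lambda_1\geq\Lambda$ and $\theta_1\in(0,1)$ such that
$$C_0(e^{-2\Lambda_1}+4\theta_1)\leq\tfrac12e^{-2(\Lambda+4C_0)},$$
and put $L_1=4L/\theta_1$. The next lemma says that behind a strong mirror the medium is transparent on average.

\begin{lemma}\label{behind}
Suppose that $h(k;-\infty,x)\geq\Lambda_1$ for all $k\in I$ and $x\geq x_0$. Then
$$\av{h(\cdot\,;x_0+L_1/|I|,\infty)}{I}\leq C.$$
\end{lemma}

\begin{proof}
Let $I'$ be any subinterval of $I$, and put $x(I')=x_0+L_1/|I'|$. No $(I',\Lambda)$-mirror lies in $[x_0+2L/|I'|,\infty)$. Otherwise the rectangle $[x_0,x_0+2L/|I'|]\times I'$ would be opaque, contradicting Lemma \ref{nogap}. We draw two consequences.

First, if $I'$ is one half of an interval $\hat I'\subset I$, then \eqref{nomirror} gives
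\begin{equation}\label{increment}
h(k;x(\hat I'),x(I'))\leq C,\qquad k\in I'.
\end{equation}

Second, let $\eta=\theta_1|I'|$, $\zeta=k_{I'}+i\eta$ and $x=x(I')=x_0+4L/\eta$. Apply the absence of mirrors to the interval of length $\eta$ centred at $k_{I'}$. With \eqref{lip} it gives $h(\zeta;x,x+1/\eta)\leq\Lambda+4C_0$. The measure $P_\zeta$ gives mass at most $2\theta_1$ to the complement of $I'$. So \eqref{dos} and the choice of $\Lambda_1,\theta_1$ yield $\av{e^{-2h(\cdot;x,\infty)}}{I'}\gtrsim1$. Hence there are constants $c\in(0,1)$ and $C_1$ such that
\begin{equation}\label{fraction}
\big|\{k\in I':\ h(k;x(I'),\infty)\leq C_1\}\big|\geq c|I'|.
\end{equation}

We finish with a stopping time argument. Let $F(I')=\av{h(\cdot\,;x(I'),\infty)}{I'}$, and let $F^*$ be the supremum of $F$ over the dyadic subintervals of $I$. It is finite, by \eqref{mono} and the continuity of $h(\cdot\,;x_0,\infty)$. Fix a dyadic $I'$, and select the maximal dyadic intervals $I''\subset I'$ for which
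$$\sup_{k\in I''}h(k;x(I'),x(I''))>C_2:=C_1+C_0L_1+2C_0.$$
By \eqref{lip} and \eqref{mono}, $h(k;x(I'),\infty)>C_1$ on each selected $I''$. So $\sum|I''|\leq(1-c)|I'|$ by \eqref{fraction}.

By maximality, \eqref{increment} and \eqref{add},
$$h(k;x(I'),\infty)\leq C+h(k;x(I''),\infty),\qquad k\in I''.$$
If $k\in I'$ lies in no selected interval, then $h(k;x(I'),\infty)\leq C_2$, because $x(I'')\geq n$ for all small enough $I''$. Therefore $F(I')\leq C+(1-c)F^*$, and so $F^*\leq C/c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mirror}]
We first claim that
\begin{equation}\label{claim}
\av{h(\cdot\,;S)}I\leq C\qquad\text{if the bounded slab $S$ contains no $(I,\Lambda_1+C_0)$-mirror.}
\end{equation}
Select the maximal dyadic intervals $I'\subset I$ such that $S$ contains an $(I',\Lambda_1)$-mirror. If $k\in I$ lies in none of them, we consider a dyadic interval of length at most $1/|S|$ containing $k$, and see that $h(k;S)<\Lambda_1+3C_0$.

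Let $I'$ be a selected interval and $[x_1,x_0]\subset S$ a corresponding mirror. We apply \eqref{nomirror} to the parent of $I'$, or to $I$ itself if $I'=I$. It shows that the part of $S$ within distance $L_1/|I'|$ of $[x_1,x_0]$ has bounded opacity on $I'$. By Lemma \ref{behind} and its reflection, the two half-lines beyond that distance have bounded mean opacity on $I'$. By \eqref{add} and \eqref{mono}, $\av{h(\cdot\,;S)}{I'}\leq C$. This proves \eqref{claim}.

By Lemma \ref{nogap}, any two $(I,\Lambda_1)$-mirrors are at distance at most $L/|I|$ from each other. So all of them lie in one open slab $J_I$ of length $(2L+4)/|I|$. If there is none, we place $J_I$ arbitrarily.

Let $S$ be disjoint from $J_I$; we may assume it is bounded. Let $2^jI$, $j\geq0$, be the concentric dilates of $I$. By \eqref{lip}, a $(2^jI,\Lambda_1+C_0)$-mirror is also an $(I,\Lambda_1)$-mirror, so $S$ contains none. From \eqref{poisson} and \eqref{claim} we conclude that
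\[
h(\zeta_I;S)\lesssim\sum_{j\geq0}2^{-j}\av{h(\cdot\,;S)}{2^jI}\leq C.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{square}}\label{sec.square}

We first construct $U_I$. Let $\zeta=\zeta_I$ and $\eta=|I|$, and let $x\geq\sup J_I$. The function $\phi(x)=e^{2\eta x}\Phi(\psi_+(\zeta,x))$ is nonincreasing and equals $1$ for $x\geq n$. By \eqref{jost} and Lemma \ref{mirror},
$$1\leq\phi(x)\leq|e^{-i\zeta x}\psi_+(\zeta,x)|^2\leq C.$$
Let $U_I(x)$ be the element of $SU(1,1)$ whose first column is $\phi(x)^{-1/2}e^{-i\zeta x}\psi_+(\zeta,x)$. It is continuous, and it is bounded together with its inverse. For $x\leq\inf J_I$ we define $U_I$ by the reflection symmetry.

For a slab $S=[y,z]\subset\rr\setminus J_I$ of length $\ell>0$ and for $\xi\in\cn$, put
$$B(\xi)=U_I(z)^{-1}T(\xi;S)U_I(y),\qquad E(\xi)=B(\xi)-e^{i\xi\ell\sigma},\qquad e_{I,S}(\xi)=\log(1+|E(\xi)|^2).$$

\begin{lemma}\label{planch}
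{\rm(i)} For non-overlapping slabs $S_j\subset\rr\setminus J_I$ we have $\sum_j\int_\rr e_{I,S_j}P_{\zeta_I}\,dk\leq C$.

{\rm(ii)} If $0<\eps\leq1/\ell$, then $e_{I,S}\lesssim p_\eps*e_{I,S}$ on the real axis.
\end{lemma}

\begin{proof}
By symmetry, we consider slabs to the right of $J_I$.

(i) Since $U_I$ preserves $\Phi$, the inequalities \eqref{contract} hold for $B$ as well. So $\tau(\xi)=e^{-i\xi\ell}/B_{22}(\xi)$ is holomorphic on the closed upper half-plane, has no zeros, and satisfies $|\tau|\leq1$. By the choice of $U_I$, the first column of $B(\zeta)$ is $(e^{i\zeta\ell}\sqrt{\phi(z)/\phi(y)},\,0)$. As $\det B=1$, we get $\tau(\zeta)=\sqrt{\phi(z)/\phi(y)}$.

On the real axis $B\in SU(1,1)$. Therefore
$$|E|^2=2|\tau^{-1}-1|^2+2(|\tau|^{-2}-1)=\frac{4\re(1-\tau)}{|\tau|^2},$$
and so
$$e_{I,S}\leq4\re(1-\tau)+2\log|\tau|^{-1}.$$
The right side is a nonnegative harmonic function, continuous up to the real axis. Hence
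$$\int_\rr e_{I,S}P_\zeta\,dk\leq4(1-\tau(\zeta))+2\log\frac1{\tau(\zeta)}\leq3\log\frac{\phi(y)}{\phi(z)}.$$
We sum over the slabs, using that $\phi$ is monotone and $1\leq\phi\leq C$.

(ii) The function $e_{I,S}$ is subharmonic on $\cn$ and invariant under $\xi\mapsto\bar\xi$. In the upper half-plane, $\tilde e=\log(1+|e^{i\xi\ell}E(\xi)|^2)$ is subharmonic and at most $2h(\xi;S)+C$. By \eqref{poisson} and the maximum principle applied to $\tilde e-2h$, we have $\tilde e(\xi)\leq\int e_{I,S}P_\xi\,dk$. Moreover $e_{I,S}\lesssim\tilde e$ when $0\leq\im\xi\leq1/\ell$.

Now apply the sub-mean value inequality on the disc of radius $\eps$ about a real point $k$. The average of $P_\xi$ over the upper half of this disc is $\lesssim P_{k+i\eps}$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{square}]
Let $S_j=[y_j,z_j]$ have length $\ell_j>0$. Let $E_j$ and $e_j=e_{I,S_j}$ be the associated functions, and put
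$$\eps_j=\min(|I|,1/\ell_j),\qquad b_j=\min(1,\,p_{\eps_j}*e_j),\qquad b=\sum_jb_j.$$
We have
$$N_I(k,z_j)-N_I(k,y_j)=e^{-ikz_j\sigma}E_j(k)\,U_I(y_j)^{-1}\Psi(k,y_j),$$
and $N_I$ is bounded. By Lemma \ref{planch}(ii),
\begin{equation}\label{cap}
|N_I(k,z_j)-N_I(k,y_j)|^2\lesssim\min(1,|E_j(k)|^2)\lesssim b_j(k).
\end{equation}
So it suffices to bound $\av{b^\nu}I$.

For any interval $I'$ and any $f\geq0$, the semigroup property of the Poisson kernel gives
\begin{equation}\label{semigroup}
\av{p_\eps*f}{I'}\lesssim\int_\rr fP_{\zeta_{I'}}\,dk,\qquad\eps\leq|I'|.
\end{equation}
With Lemma \ref{planch}(i) this yields $\av bI\leq C$. We claim that there is $C_3\geq1$ such that, for every dyadic $I'\subset I$,
\begin{equation}\label{local}
b\leq C_3\av b{I'}+R\ \text{ on }I',\qquad\text{for some }R\geq0\text{ with }\av R{I'}\leq C_3.
\end{equation}
We distinguish three kinds of slabs.

\medskip
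\textbf{Case 1. $\ell_j\leq1/|I'|$.} Then $\eps_j\geq|I'|$. By Harnack's inequality, $b_j\lesssim\av{b_j}{I'}$ on $I'$.

\medskip
\textbf{Case 2. $\ell_j>1/|I'|$ and $S_j$ meets $J_{I'}$.} Since $|J_{I'}|\leq C/|I'|$, the number of such slabs is bounded. Each of them contributes at most $1$ to $b$.

\medskip
\textbf{Case 3. $\ell_j>1/|I'|$ and $S_j$ is disjoint from $J_{I'}$.} Let $\tilde E_j$ and $\tilde e_j=e_{I',S_j}$ be the functions associated with $I'$ in place of $I$. For real $k$,
$$T(k;S_j)=U_{I'}(z_j)\big(e^{ik\ell_j\sigma}+\tilde E_j(k)\big)U_{I'}(y_j)^{-1}.$$
All the matrices $U_I^{\pm1}$, $U_{I'}^{\pm1}$ are bounded and independent of $k$. Hence
$$E_j(k)=Q_j(k)+O(|\tilde E_j(k)|),\qquad Q_j(k)=c_j^+e^{ik\ell_j}+c_j^-e^{-ik\ell_j},$$
with constant matrices $c_j^\pm$ of bounded norm. Put $\gamma_j=|c_j^+|^2+|c_j^-|^2$.

On the one hand, $e_j\lesssim\gamma_j+\tilde e_j$ on $\rr$, and therefore
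$$b_j\lesssim\gamma_j+p_{\eps_j}*\tilde e_j.$$
On the other hand, $Q_j$ is bounded, so \eqref{cap} gives $|Q_j|^2\lesssim b_j+\tilde e_j$. Since $\ell_j|I'|>1$, the mean of $e^{2ik\ell_j}$ over $I'$ has modulus at most $\sin1<1$. Hence
$$\gamma_j\lesssim\av{|Q_j|^2}{I'}\lesssim\av{b_j}{I'}+\av{\tilde e_j}{I'}.$$
Here $\eps_j\leq|I'|$. By \eqref{semigroup} and Lemma \ref{planch}(i) for $I'$, the sums of $\av{\tilde e_j}{I'}$ and of $\av{p_{\eps_j}*\tilde e_j}{I'}$ over these slabs are bounded. Adding the three cases, we obtain \eqref{local}.

\medskip
Finally, let $\varphi(\lambda)=\int_I(b-\lambda)_+\,dk$. For $\lambda>\av bI$, let $\mathcal O$ be the union of the maximal dyadic intervals $I'\subset I$ with $\av b{I'}>\lambda$. On each of them $\av b{I'}\leq2\lambda$, and $b\leq\lambda$ almost everywhere on $I\setminus\mathcal O$. By \eqref{local}, $\varphi(2C_3\lambda)\leq C_3|\mathcal O|$. Also
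$$\lambda|\mathcal O|\leq\int_{\mathcal O}b\,dk\leq\frac\lambda2|\mathcal O|+\varphi(\lambda/2).$$
Combining the two inequalities,
$$\varphi(2C_3\lambda)\leq\frac{2C_3}\lambda\,\varphi(\lambda/2).$$
Since $\varphi(0)\leq C|I|$, iteration gives $\varphi(\lambda)\leq C_\nu\lambda^{-\nu}|I|$ for every $\nu$ and all $\lambda\geq1$. Hence $\av{b^\nu}I\leq C_\nu$ for every $\nu<\infty$, and \eqref{sq} follows from \eqref{cap}.
\end{proof}

\end{document}
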